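\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\eqbe}{=_{\beta\eta}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
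\DeclareMathOperator{\tab}{tab}
\DeclareMathOperator{\probe}{probe}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\Nguyen}{Nguy\~{\^e}n}
\newcommand{\pdflambda}{\texorpdfstring{$\lambda$}{lambda}}

\title{Syntactically and semantically regular languages of $\lambda$-terms:\\
a short proof through lookup tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language of simply typed $\lambda$-terms can be recognized by a finite
denotational model, following Salvati, or by another $\lambda$-term, following
Hillebrand and Kanellakis. Moreau and \Nguyen{} proved that the two notions
agree whenever the model is a non-degenerate, well-pointed and locally finite
cartesian closed category.

We give a short equational proof of their theorem. Each point of the model is
turned into a $\lambda$-term that tabulates its arguments and looks up the
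answer. Correctness is an induction on long normal forms with a single case.
The same argument covers all the models at once, and it uses no logical
relation and no auxiliary category.
\end{abstract}

\section{Introduction}

Regular languages of words can be described in the simply typed
$\lambda$-calculus in two ways, and both make sense for terms of any type~$A$.
\begin{itemize}
\item In Salvati's semantic description~\cite{Sal09}, whether a term belongs to
the language depends only on its interpretation in the category $\FinSet$ of
finite sets. Any other cartesian closed category (CCC) can be used in the same
definition.
\item In the syntactic description, which comes from Hillebrand and
Kanellakis~\cite{HK96}, membership is decided by a $\lambda$-term of type
$A[B]\tto\Bool$, after some type $B$ has been substituted for the base type.
\end{itemize}
Moreau and \Nguyen~\cite{MN24} showed that every non-degenerate, well-pointed
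and locally finite CCC recognizes exactly the syntactically regular languages.
The resulting class underlies the work on profinite
$\lambda$-terms~\cite{GMM23} and on higher-order Brzozowski
derivatives~\cite{MM26}.

The difficult direction goes from semantics to syntax, and in~\cite{MN24} it
has two stages. The first leads from the given CCC to $\FinSet$, by restricting
to inhabited objects and showing that partial surjections form a sub-CCC of a
category of logical relations. The second leads from $\FinSet$ to
$\lambda$-terms, through another category of logical relations. Both are
organized by a general construction on CCCs called squeezing.

\paragraph{Contributions and proof methods.}
We derive the full equivalence (Theorem~\ref{thm:main}) from two statements.
\begin{description}
\item[Theorem~\ref{thm:easy}.] A syntactically regular language is recognized
by every non-degenerate CCC. This is the easy direction, and we keep its known
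proof.
\item[Theorem~\ref{thm:hard}.] A language recognized by a well-pointed and
locally finite CCC is syntactically regular. Our contribution is a direct proof
of this statement, which replaces both stages above.
\end{description}

The idea is the following. In a well-pointed and locally finite CCC, a point of
type $A_1\tto\dots\tto A_k\tto o$ is determined by its \emph{table}, the finite
word that lists its values. A point of any order therefore acts as a
first-order function, which reads the tables of its arguments and returns a
letter. Such a function is computed by a decision tree. To obtain the table of
an argument, a $\lambda$-term applies it to the codes of all possible inputs,
and these have smaller types. This gives one recursive definition
(Definition~\ref{def:code}), checked by one calculation
(Proposition~\ref{prop:key}).

The calculation only ever runs a decision tree on actual tables. So it does not
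matter that some functions are missing from the model, or that some objects
have no points, and the detour through $\FinSet$ is unnecessary. From the
theory of the $\lambda$-calculus we use normal forms and the currying
isomorphisms. Normal forms are already needed in~\cite{MN24}, to know the
closed terms of type $o^n\tto o$.

\paragraph{Related work.}
Besides~\cite{MN24}, the closest work is the proof of the typed B\"ohm theorem
by Do\v{s}en and Petri\'c~\cite[\S\S4--5]{DP00}. They represent each functional
of a full finite type hierarchy by a $\lambda$-term that evaluates its argument
on the representatives of all inputs. Our codes follow this idea, and their
lemmas contain the substance of the case of $\FinSet$. They pack tables into
products of prime powers, compute with Church numerals whose type depends on
the functional, and prove correctness with a logical relation. Here the
arithmetic and the relation both disappear, and the hierarchy need not be full.
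Naming all the elements of a finite type hierarchy by recursion on types goes
back at least to Henkin~\cite{Hen63}.

The form of the induction is also classical. Statman and
Dowek~\cite[\S3]{SD92} prove the Friedman--Plotkin completeness theorem by a
recursion on types followed by an induction on long normal forms, and the terms
$c_\alpha$ in their Section~5.3 have the same recursive shape as our codes.
Codes and probes can also be read as finite counterparts of the two maps of
normalization by evaluation~\cite{BS91}.

That finite extensional models recognize no more languages than $\FinSet$ was
first stated by Salvati~\cite[Lemma~20]{Sal15}. We know of no earlier proof of
the full equivalence other than that of~\cite{MN24}, though we have not been
able to consult Moreau's thesis~\cite{Mor}.

\paragraph{Plan of the paper.}
Section~\ref{sec:lang} fixes the definitions, and Section~\ref{sec:easy} proves
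the easy direction. Section~\ref{sec:codes} constructs the codes and checks
them. Section~\ref{sec:hard} deduces the difficult direction, and
Section~\ref{sec:reg} states the equivalence.

\section{Languages of \pdflambda-terms}
\label{sec:lang}

\subsection*{Syntax and semantics}

We use the simply typed $\lambda$-calculus with pairs, projections $\pi_i$ and
a unit, over the types
\[
  A,B \ ::=\ o \mid A\tto B \mid A\times B \mid 1 .
\]
The set of closed terms of type $A$ modulo $\beta\eta$-conversion is written
$\Lambda(A)$, and its subsets are the \emph{languages} of type $A$. Replacing
$o$ by $B$ throughout a term $t:A$ gives a term $t[B]:A[B]$. This operation
preserves $\beta\eta$-conversion.

For $n\ge1$, put $[n]:=\{1,\dots,n\}$ and $\Fin(n):=o^n\tto o$. A letter
$i\in[n]$ is represented by the term $\num{i}:=\lambda(x:o^n).\,\pi_i\,x$ of
type $\Fin(n)$, where $n$ will be clear from the context. The type $\Bool$ is
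$\Fin(2)$, with $\true:=\num1$ and $\false:=\num2$.

An object $c$ of a CCC $\CC$ determines the usual interpretation $\sem{-}_c$ of
types and terms, with $\sem{o}_c=c$; it is invariant under
$\beta\eta$-conversion~\cite[Chapter~4]{AC98}. When $c$ is fixed we drop the
subscript, and write
\[
  |A| \ :=\ \CC(1,\sem{A})
\]
for the set of \emph{points of type $A$}. A point is always considered together
with its type. For $f\in|A\tto A'|$ and $b\in|A|$, we put
$f\cdot b:=\mathrm{ev}\circ\langle f,b\rangle\in|A'|$, associating to the left.

A \emph{valuation} $\rho$ assigns to each variable of a context a point of the
same type. If $t:A$ is a term in that context, composing its interpretation
with the tuple of these points gives a point $\sem{t}\rho\in|A|$. In any CCC we
have
\begin{equation}\label{eq:sem}
  \sem{x}\rho=\rho(x),\qquad
  \sem{t\,u}\rho=\sem{t}\rho\cdot\sem{u}\rho,\qquad
  \sem{\lambda x.\,t}\rho\cdot b=\sem{t}(\rho[x\mapsto b]).
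\end{equation}

\subsection*{Recognition, semantically and syntactically}

The following definitions are those of~\cite{MN24}.

\begin{definition}
A language $L\subseteq\Lambda(A)$ is
\begin{itemize}
\item \emph{$\CC$-recognizable} if $L=\{t\mid\sem{t}_c\in F\}$ for some object
$c$ of $\CC$ and some $F\subseteq\CC(1,\sem{A}_c)$, in which case we say that
$c$ \emph{recognizes} $L$;
\item \emph{syntactically regular} if $L=\{t\mid r\ t[B]\eqbe\true\}$ for some
type $B$ and some closed term $r:A[B]\tto\Bool$.
\end{itemize}
\end{definition}

\begin{definition}
A CCC is \emph{non-degenerate} if it has two distinct parallel morphisms, and
\emph{locally finite} if each hom-set is finite. It is \emph{well-pointed} if
two morphisms $f,g:d\to d'$ are equal whenever $f\circ b=g\circ b$ for all
$b:1\to d$.
\end{definition}

The category $\FinSet$ has all three properties.

\subsection*{Implicational types and long terms}

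A type is \emph{implicational} if it is built from $o$ and $\tto$ alone. It
then has the form $A_1\tto\dots\tto A_k\tto o$, with $k\ge0$ and each $A_i$
implicational. The \emph{long} terms are defined inductively as the well-typed
terms
\[
  \lambda x_1\dots x_k.\ y\ t_1\dots t_m \qquad (k,m\ge0)
\]
in which all variables have implicational types, $y$ is a variable, the body
$y\,t_1\dots t_m$ has type $o$, and $t_1,\dots,t_m$ are long. We recall two
standard facts.

\begin{fact}\label{fact:long}
Every closed term of implicational type is $\beta\eta$-equal to a closed long
term. Every closed term of type $\Bool$ is $\beta\eta$-equal to $\true$ or to
$\false$.
\end{fact}

\begin{proof}
Every term has a $\beta$-normal form; see~\cite[Chapter~4]{GLT89} for the
elementary proof. A normal term whose type and free variables are implicational
is an abstraction, or a variable applied to normal terms of implicational
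types. So it involves no products, and $\eta$-expansion makes it long. The type
$\Bool$ is isomorphic to $o\tto o\tto o$, whose closed long terms are
$\lambda xy.\,x$ and $\lambda xy.\,y$.
\end{proof}

\begin{fact}\label{fact:prod}
For every type $A$ there are implicational types $A_1,\dots,A_m$, with $m\ge0$,
and closed terms $p_j:A\tto A_j$ and $q:A_1\tto\dots\tto A_m\tto A$ such that
$q\,(p_1\,x)\dots(p_m\,x)\eqbe x$ for a variable $x:A$.
\end{fact}

\begin{proof}
By induction, $A$ is definably isomorphic to a finite product of implicational
types. This is clear for $o$, for $1$ and for products, and for arrows we use
\[
  \textstyle
  \bigl(\prod_{i\le k}C_i\bigr)\tto\bigl(\prod_j D_j\bigr)
  \ \cong\ \prod_j\,(C_1\tto\dots\tto C_k\tto D_j).
\]
Take for the $p_j$ the components of the isomorphism, and for $q$ its curried
inverse.
\end{proof}

\section{From syntactic to semantic recognition}
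\label{sec:easy}

The proof in this section is the evaluation argument of~\cite{HK96}, as
generalized in~\cite{MN24}.

\begin{theorem}\label{thm:easy}
Let $\CC$ be a non-degenerate CCC. Every syntactically regular language is
$\CC$-recognizable.
\end{theorem}

\begin{proof}
Choose distinct morphisms $f,g:c'\to c$. The two projections $c\times c\to c$
differ on $\langle f,g\rangle$, so their curried forms $\sem{\true}_c$ and
$\sem{\false}_c$ are distinct.

Let $L$ be defined by $r:A[B]\tto\Bool$, and put $d:=\sem{B}_c$. An immediate
induction on types and terms gives $\sem{A[B]}_c=\sem{A}_d$ and
$\sem{t[B]}_c=\sem{t}_d$. For $t\in\Lambda(A)$, the term $r\ t[B]$ equals
$\true$ or $\false$ by Fact~\ref{fact:long}. Hence
\[
  t\in L
  \iff \sem{r\ t[B]}_c=\sem{\true}_c
  \iff \sem{r}_c\cdot\sem{t}_d=\sem{\true}_c .
\]
The last condition depends only on $\sem{t}_d$, so $d$ recognizes $L$.
\end{proof}

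Applied to $\FinSet$, the first paragraph also shows that $\true$ and $\false$
are not convertible.

\section{Lookup tables and the coding of points}
\label{sec:codes}

\subsection*{Decision trees}

Applying a term to a list of terms means applying it to the entries one after
the other, and conversion between lists is meant entrywise. For a word
$w=w_1\dots w_\ell$ over $[n]$, we write $\num{w}$ for the list
$\num{w_1},\dots,\num{w_\ell}$. The next lemma is folklore.

\begin{lemma}\label{lem:tree}
Let $n,n'\ge1$ and $\ell\ge0$. For every partial function $g$ from $[n]^\ell$
to $[n']$ there is a closed term
$T_g:\Fin(n)\tto\dots\tto\Fin(n)\tto\Fin(n')$, with $\ell$ arguments of type
$\Fin(n)$, such that $T_g\ \num{w}\eqbe\num{g(w)}$ whenever $g(w)$ is defined.
\end{lemma}

\begin{proof}
Make $g$ total by giving it the value $1$ where it is undefined. If $\ell=0$,
let $T_g:=\num{g(\varepsilon)}$. Otherwise, put $g_i(w):=g(iw)$ and define by
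induction
\[
  T_g \ :=\ \lambda z_1\dots z_\ell.\,\lambda(x:o^{n'}).\
  z_1\,\langle\, T_{g_1}\,z_2\dots z_\ell\,x,\ \dots,\
                 T_{g_n}\,z_2\dots z_\ell\,x\,\rangle .
\]
Then $T_g\ \num{i}\ \num{w}\eqbe\lambda x.\,T_{g_i}\,\num{w}\,x
\eqbe\num{g(iw)}$.
\end{proof}

\subsection*{Tables}

For the rest of this section, fix an object $c$ of a well-pointed and locally
finite CCC, and an integer $n\ge1$ such that $c$ has at most $n$ points. We
identify $|o|$ with a subset of $[n]$ and put
\[
  B \ :=\ \Fin(n).
\]

\begin{definition}
For each implicational type $A=A_1\tto\dots\tto A_k\tto o$, fix a linear order
on the finite set $\Arg(A):=|A_1|\times\dots\times|A_k|$. The \emph{table} of a
point $a\in|A|$ is the word over $[n]$
\[
  \tab(a) \ :=\ (\,a\cdot b_1\cdots b_k\,)_{(b_1,\dots,b_k)\in\Arg(A)} .
\]
\end{definition}

The table of a point of type $o$ is that point itself. If $\Arg(A)$ is empty,
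the table is the empty word.

A point of type $A$ is determined by its table. Indeed, a point $f$ of arrow
type is the curried form of a morphism $\hat f$ with $\hat f\circ b=f\cdot b$.
By well-pointedness, $f$ is determined by the points $f\cdot b$, and we apply
this $k$ times.

All tables of a given type have the same length. The concatenation
$\tab(b_1)\dots\tab(b_k)$ thus has a fixed length and determines the tuple
$(b_1,\dots,b_k)\in\Arg(A)$. So each $a\in|A|$ gives a well-defined partial
function from words of that length to $[n]$:
\begin{equation}\label{eq:ga}
  g_a\bigl(\tab(b_1)\dots\tab(b_k)\bigr) \ :=\ a\cdot b_1\cdots b_k .
\end{equation}

\subsection*{Codes}

We now imitate $\tab$ and equation~\eqref{eq:ga} inside the calculus.

\begin{definition}\label{def:code}
By induction on the implicational type $A=A_1\tto\dots\tto A_k\tto o$, we
define a list $\probe(u)$ of terms of type $B$ for every term $u:A[B]$, and a
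closed term $\code{a}:A[B]$, the \emph{code} of $a$, for every $a\in|A|$:
\begin{align*}
  \probe(u) \ &:=\
    (\,u\ \code{b_1}\dots\code{b_k}\,)_{(b_1,\dots,b_k)\in\Arg(A)},\\
  \code{a} \ &:=\
    \lambda x_1\dots x_k.\ T_{g_a}\ \probe(x_1)\dots\probe(x_k),
    \qquad\text{where } x_i:A_i[B].
\end{align*}
\end{definition}

The right-hand sides involve codes and probes only at the smaller types $A_i$.
The list $\probe(x_i)$ is as long as a table of type $A_i$, so $\code{a}$ is
well typed. Since codes are closed, substituting a term $u$ for $x_i$ in
$\probe(x_i)$ gives $\probe(u)$.

\begin{example}
In the CCC of finite posets and monotone maps, let $c$ be the chain $1<2$ and
let $n=2$. At type $o$ we have $\code{i}=\num{i}$. The tables of type $o\tto o$
are $11$, $12$ and $22$. A point $a$ of type $(o\tto o)\tto o$ has the code
$\lambda x.\,T_{g_a}\,(x\,\num1)\,(x\,\num2)$. The value of $T_{g_a}$ on the
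word $21$, which is not a table, plays no role.
\end{example}

If $t$ is long and $\rho$ is a valuation of its free variables, let $t^\rho$ be
the closed term obtained from $t[B]$ by replacing each free variable $x$ with
$\code{\rho(x)}$. Probing this term computes the table of the interpretation
of~$t$.

\begin{proposition}\label{prop:key}
For every long term $t$ and every valuation $\rho$ of its free variables,
\[
  \probe(t^\rho)\ \eqbe\ \num{\tab(\sem{t}\rho)} .
\]
\end{proposition}

\begin{proof}
We argue by induction on $t=\lambda x_1\dots x_k.\,y\,t_1\dots t_m$, for all
valuations at once. Let $A$ be the type of $t$. We compare the entries of the
two lists at an index $(b_1,\dots,b_k)\in\Arg(A)$. Put
$\sigma:=\rho[x_1\mapsto b_1,\dots,x_k\mapsto b_k]$ and $a:=\sigma(y)$. Then
\begin{align*}
  t^\rho\ \code{b_1}\dots\code{b_k}
  \ &\eqbe\ \code{a}\ t_1^\sigma\dots t_m^\sigma
    &&\text{by $\beta$-reduction}\\
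  &\eqbe\ T_{g_a}\ \probe(t_1^\sigma)\dots\probe(t_m^\sigma)
    &&\text{by Definition~\ref{def:code}}\\
  &\eqbe\ T_{g_a}\ \num{\tab(\sem{t_1}\sigma)}\,\dots\,
                   \num{\tab(\sem{t_m}\sigma)}
    &&\text{by induction}\\
  &\eqbe\ \num{a\cdot\sem{t_1}\sigma\cdots\sem{t_m}\sigma}
    &&\text{by Lemma~\ref{lem:tree} and \eqref{eq:ga}}\\
  &=\ \num{\sem{t}\rho\cdot b_1\cdots b_k}
    &&\text{by \eqref{eq:sem}.}
\end{align*}
This is the required equality. It includes the base case $m=0$.
\end{proof}

\section{From well-pointed locally finite CCCs to \pdflambda-terms}
\label{sec:hard}

To decide a language, it now suffices to probe the input and look up the
result.

\begin{theorem}\label{thm:hard}
Let $\CC$ be a well-pointed and locally finite CCC. Every language recognized
by an object $c$ of $\CC$ is syntactically regular. One can take $B=\Fin(n)$
for any $n\ge1$ such that $c$ has at most $n$ points.
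\end{theorem}

\begin{proof}
Let $A$ be any type, and let $L=\{t\in\Lambda(A)\mid\sem{t}\in F\}$ with
$F\subseteq|A|$. Take $p_1,\dots,p_m$ and $q$ from Fact~\ref{fact:prod}. For
$a\in|A|$, consider the word
\[
  w(a)\ :=\ \tab(\sem{p_1}\cdot a)\dots\tab(\sem{p_m}\cdot a).
\]
Its length does not depend on $a$. It determines each $\sem{p_j}\cdot a$, and
hence determines $a=\sem{q}\cdot(\sem{p_1}\cdot a)\cdots(\sem{p_m}\cdot a)$. We
can therefore define a partial function $g$ with values in $[2]$ by
$g(w(a)):=1$ if $a\in F$, and $g(w(a)):=2$ otherwise. Let
\[
  r\ :=\ \lambda(x:A[B]).\ T_g\ \probe(p_1[B]\,x)\dots\probe(p_m[B]\,x)
  \quad:\quad A[B]\tto\Bool .
\]
Let $t\in\Lambda(A)$. By Fact~\ref{fact:long}, each $p_j\,t$ is convertible to
a closed long term. Both $(-)[B]$ and $\sem{-}$ respect conversion, so
Proposition~\ref{prop:key} with the empty valuation gives
$\probe(p_j[B]\ t[B])\eqbe\num{\tab(\sem{p_j}\cdot\sem{t})}$. Therefore
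\[
  r\ t[B]\ \eqbe\ T_g\ \num{w(\sem{t})}\ \eqbe\ \num{g(w(\sem{t}))},
\]
which is $\true$ if $t\in L$ and $\false$ otherwise.
\end{proof}

\section{Regular languages}
\label{sec:reg}

\begin{theorem}[Moreau and \Nguyen~\cite{MN24}]\label{thm:main}
Let $\CC$ be a non-degenerate, well-pointed and locally finite CCC. For every
type $A$ and every $L\subseteq\Lambda(A)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is syntactically regular;
\item[(ii)] $L$ is $\CC$-recognizable;
\item[(iii)] $L$ is $\FinSet$-recognizable.
\end{enumerate}
The implication from (i) to (ii) needs only non-degeneracy. The implications
from (ii) to (i) and (iii) need only well-pointedness and local finiteness.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:easy} leads from (i) to (ii), and Theorem~\ref{thm:hard} from
(ii) to (i), each under the stated hypotheses. The same two theorems applied to
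$\FinSet$ show that (i) and (iii) are equivalent.
\end{proof}

This contains the three main theorems of~\cite{MN24}, each with its original
hypotheses. Languages satisfying these conditions are called \emph{regular}.
The freedom to enlarge $n$ in Theorem~\ref{thm:hard} also gives a quick proof
of a closure property due to Salvati~\cite{Sal09}.

\begin{corollary}
The regular languages of type $A$ are closed under Boolean operations.
\end{corollary}

\begin{proof}
Let $L$ and $L'$ be recognized by finite sets. For $n$ large enough,
Theorem~\ref{thm:hard} gives terms $r$ and $r'$ of the same type
$A[\Fin(n)]\tto\Bool$ that define them. For any $g:[2]^2\to[2]$, the term
$\lambda x.\,T_g\,(r\,x)\,(r'\,x)$ defines the corresponding Boolean
combination.
\end{proof}

\begin{remark}
The proof in~\cite{MN24} shows in addition that a language recognized by an
object $c$ with $n\ge1$ points is recognized by the set $[n]$. Our calculation
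gives this too. Read Definition~\ref{def:code} in sets, with $[n]$ in place of
$B$, with $i$ in place of $\num{i}$, and with a total extension of $g$ in place
of $T_g$. Then $t[B]$ becomes $\sem{t}_{[n]}$, the proofs of
Proposition~\ref{prop:key} and Theorem~\ref{thm:hard} are unchanged, and $r$
becomes a function that decides whether $t\in L$ from $\sem{t}_{[n]}$.
\end{remark}

\section{Conclusion and perspectives}

The passage from semantic to syntactic recognition reduces to decision trees
and one induction on long terms. Each hypothesis of Theorem~\ref{thm:main} has
a single role: local finiteness makes tables finite, well-pointedness makes
them determine points, and non-degeneracy separates the two Booleans.

Moreau and \Nguyen{} ask whether well-pointedness can be dropped. Our proof
does not answer this question. Without that hypothesis, a point $a$ may
distinguish two arguments that have the same table, and then
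equation~\eqref{eq:ga} no longer defines a function.

\begin{thebibliography}{99}

\bibitem{AC98}
R.~M. Amadio and P.-L. Curien.
\emph{Domains and Lambda-Calculi}.
Cambridge University Press, 1998.

\bibitem{BS91}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{LICS 1991}, pages 203--211.

\bibitem{DP00}
K.~Do\v{s}en and Z.~Petri\'c.
The maximality of the typed lambda calculus and of cartesian closed categories.
\emph{Publications de l'Institut Math\'ematique (N.S.)}, 68(82):1--19, 2000.
arXiv:math/9911073.

\bibitem{GLT89}
J.-Y. Girard, Y.~Lafont and P.~Taylor.
\emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{GMM23}
S.~van Gool, P.-A. Melli\`es and V.~Moreau.
Profinite lambda-terms and parametricity.
In \emph{MFPS XXXIX}, ENTICS 3, 2023.

\bibitem{Hen63}
L.~Henkin.
A theory of propositional types.
\emph{Fundamenta Mathematicae}, 52:323--344, 1963.

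\bibitem{HK96}
G.~G. Hillebrand and P.~C. Kanellakis.
On the expressive power of simply typed and let-polymorphic lambda calculi.
In \emph{LICS 1996}, pages 253--263.

\bibitem{MM26}
P.-A. Melli\`es and V.~Moreau.
A cartesian closed fibration of higher-order regular languages.
In \emph{LICS 2026}, LIPIcs 380, pages 73:1--73:25. arXiv:2601.18000.

\bibitem{Mor}
V.~Moreau.
\emph{A topological and fibrational approach to higher-order automata}.
PhD thesis, Universit\'e Paris Cit\'e.

\bibitem{MN24}
V.~Moreau and L.~T.~D. \Nguyen.
Syntactically and semantically regular languages of $\lambda$-terms coincide
through logical relations.
In \emph{CSL 2024}, LIPIcs 288, pages 40:1--40:22. arXiv:2308.00198.

\bibitem{Sal09}
S.~Salvati.
Recognizability in the simply typed lambda-calculus.
In \emph{WoLLIC 2009}, LNCS 5514, pages 48--60.

\bibitem{Sal15}
S.~Salvati.
\emph{Lambda-calculus and formal language theory}.
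Habilitation thesis, Universit\'e de Bordeaux, 2015.

\bibitem{SD92}
R.~Statman and G.~Dowek.
On Statman's finite completeness theorem.
Technical report CMU-CS-92-152, Carnegie Mellon University, 1992.
arXiv:2309.03602.

\end{thebibliography}

\end{document}
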